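\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Xb}{\overline X}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\ep}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}

\title[Inverse diffusion from minimal internal data]{Inverse diffusion problems with minimal internal information}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 35R30; Secondary: 35B60, 35L72}
\keywords{Inverse conductivity, hybrid methods, power densities, unique continuation, critical points}

\begin{document}

\begin{abstract}
We study the determination of a smooth scalar coefficient $\sigma$ on a domain of $\R^n$ from the functionals $H_{ij}=\sigma^{2\alpha}\nabla u_i\cdot\nabla u_j$, where $\nabla\cdot(\sigma\nabla u_i)=0$ and the $u_i$ have prescribed Dirichlet data. The global theory of Monard and Bal needs at least $n$ solutions, with gradients spanning $\R^n$ at every point.

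We prove that for power densities ($\alpha=\frac12$), in every dimension, \emph{any} two Dirichlet data that are linearly independent modulo constants determine $\sigma$. No condition on the gradients is needed, and one Dirichlet datum is not enough. The same uniqueness holds for every real $\alpha$ if $\sigma$ is known on the boundary. For $\alpha\ne0$, Lipschitz stability holds as soon as the gradients have rank two. Finally, if $0<\alpha<1$ and $\sigma$ is known on the boundary, a \emph{single} functional with generic Dirichlet datum determines $\sigma$, critical points included, with H\"older stability of every exponent below one.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The electrical and optical properties of tissue are good indicators of disease, but boundary measurements resolve them poorly. Hybrid imaging modalities couple the underlying diffusion to ultrasound or to magnetic resonance, and thereby produce data at interior points. In the models considered here, these data are
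$H_{ij}=\sigma^{2\alpha}\nabla u_i\cdot\nabla u_j$, $1\le i,j\le m$, where $\sigma$ is the unknown conductivity and $u_i$ is the potential generated by a boundary voltage, or illumination, $g_i$. Ultrasound modulation gives the power densities $\alpha=\frac12$ \cite{BBMT,CFGK,KK}, and current density imaging gives $\alpha=1$ \cite{NTT}.

Global uniqueness and Lipschitz stability for $\alpha=\frac12$ were established in \cite{CFGK} and \cite{BBMT} in dimensions two and three. Monard and Bal \cite{MB} extended them to all dimensions $n$ and all $\alpha$ with $(n-2)\alpha+1\neq0$. Their theorem assumes that the gradients $\nabla u_i$ span $\R^n$ everywhere, and that $\sigma$ and a frame of gradients are known at one point. Much of the later work aims at securing this rank condition. In the plane it holds for suitable explicit illuminations \cite{AN}. In three dimensions, prescribed illuminations rule out neither a vanishing Jacobian \cite{Cap} nor critical points \cite{ABD}. Full rank is obtained with complex geometrical optics solutions \cite{BBMT,MB}, with $2n$ generic illuminations \cite{AC}, or with sufficiently many random ones \cite{Al}; see also \cite{MR} for reconstructions.

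Less is known with fewer solutions. When $\alpha=\frac12$, two solutions with nowhere parallel gradients make the \emph{linearized} problem elliptic \cite{B2,KS1}. Unique continuation for the linearization and local uniqueness for the nonlinear problem are studied in \cite{B2}, and generic linearized uniqueness in \cite{KS2}. A single solution satisfies a weighted $p$-Laplace equation with $p=2-1/\alpha$. This equation is elliptic for $\alpha>1$ and degenerate elliptic for $\alpha=1$ \cite{MS,NTT}, but hyperbolic for $0<\alpha<1$. Bal \cite{B1} treated $\alpha=\frac12$ with Cauchy data, away from critical points. He obtained uniqueness and stability in the domain of influence of the spacelike part of the boundary, and global results for special geometries or special illuminations. Boundary determination from one functional is studied in \cite{BR}.

This paper has two aims. The first is to remove the rank condition. Theorem \ref{thm:two} shows that two arbitrary independent illuminations determine $\sigma$, and Theorem \ref{thm:lip} lowers the rank needed for Lipschitz stability from $n$ to $2$. The second aim is to remove the redundancy. Theorem \ref{thm:one} shows that one generic illumination and the boundary values of $\sigma$ determine $\sigma$ on the whole domain, with nearly Lipschitz stability. To our knowledge these statements are new. They are global: the two conductivities being compared need not be close.

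We combine two mechanisms. Where two gradients are independent, they solve an elliptic system with diagonal principal part in which $\sigma$ does not appear. Hypersurfaces on which the gradients are parallel, and critical points, are crossed by hyperbolic energy estimates with singular weights. The hyperbolic point of view is that of \cite{B1}, and the idea of an elliptic system with data-dependent coefficients comes from \cite{MB}. Singular weights for flat solutions are classical in Fuchsian Cauchy problems, see for instance \cite{AB}. Interpolation is used to pass from linear to nonlinear estimates as in \cite{MS}.

The results are stated in Section \ref{sec:results}, and the lemmas announced there are proved in Section \ref{sec:geom}. Section \ref{sec:hyp} contains the energy estimates and the case of one illumination. Section \ref{sec:ell} contains the elliptic system and its consequences. Section \ref{sec:bdry} extracts boundary information from the data, completes the proof of Theorem \ref{thm:two}, and discusses sharpness.

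\section{Statement of the main results}\label{sec:results}

Throughout, $X\subset\R^n$, $n\ge2$, is a bounded domain with smooth connected boundary and outward normal $\nu$. Conductivities are positive functions in $C^\infty(\Xb)$, and illuminations belong to $C^\infty(\partial X)$. For $1\le i,j\le m$ we set
\begin{equation}\label{eq:model}
\nabla\cdot(\sigma\nabla u_i)=0\ \text{ in }X,\qquad u_i|_{\partial X}=g_i,\qquad H_{ij}=\sigma^{2\alpha}\nabla u_i\cdot\nabla u_j .
\end{equation}
Primes refer to a second conductivity $\sigma'$ with the same illuminations. We write $H=(H_{ij})$, $\bu=(u_1,\dots,u_m)$ and $\bw=\bu-\bu'$. For $\bc\in\R^m$, the solution $\bc\cdot\bu$ has the known functional $H\bc\cdot\bc$. A pair $(g_1,g_2)$ is called \emph{independent} if $1,g_1,g_2$ are linearly independent. When $m=2$, the set where the two gradients are parallel is
\[
Z=\{x\in\Xb:\ \det H(x)=0\}.
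\]

The first lemma eliminates $\sigma$. For $\xi\in\R^n\setminus\{0\}$, let
\[
A(\xi)=|\xi|^{-2}\,\xi\otimes\xi-\alpha I .
\]

\begin{lemma}\label{lem:elim}
{\rm(i)} If $\nabla\cdot(\sigma\nabla u)=0$ and $h=\sigma^{2\alpha}|\nabla u|^2$, then wherever $\nabla u\neq0$,
\begin{equation}\label{eq:hyp}
A(\nabla u):\nabla^2u=\tfrac12\nabla\log h\cdot\nabla u .
\end{equation}
{\rm(ii)} Let $m=2$, let $(H^{ij})=H^{-1}$, and let $\Pi$ be the orthogonal projection onto the span of $\nabla u_1,\nabla u_2$. On $\Xb\setminus Z$, for $k=1,2$,
\begin{equation}\label{eq:hor}
\Pi:\nabla^2u_k=\sum_{i,j=1}^2H^{ij}\,\nabla H_{jk}\cdot\nabla u_i-\tfrac12\nabla\log\det H\cdot\nabla u_k .
\end{equation}
\end{lemma}

Part (i) is known \cite{B1}. For $n=2$, part (ii) is the elliptic system of \cite{MB}. The next lemma describes $Z$.

\begin{lemma}\label{lem:fold}
Let $m=2$ and let $(g_1,g_2)$ be independent.
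\begin{itemize}
\item[(i)] The form $du_1\wedge du_2$ does not vanish to infinite order at any point of $X$.
\item[(ii)] Let $\Sigma\subset Z\cap X$ be a smooth hypersurface, with signed distance function $t$. There is a point $x_0\in\Sigma$ near which $\nabla u_1\ne0$ and
\[
\nabla u_2=\mu\nabla u_1+t\beta,\qquad \mu=H_{12}/H_{11},
\]
where $\beta$ is a smooth vector field. At $x_0$, the vectors $\nabla u_1$ and $\beta$ are linearly independent and their span contains $\nabla t$.
\end{itemize}
\end{lemma}

\medskip
\noindent\underline{\emph{Two or more illuminations.}} Our main result makes no assumption on $Z$.

\begin{theorem}[Global uniqueness from any two illuminations]\label{thm:two}
Let $m=2$, let $(g_1,g_2)$ be independent, and assume that $H=H'$ in $X$. Then $\sigma=\sigma'$ in $X$ in each of the following cases:
\begin{itemize}
\item[(a)] $\alpha=\frac12$, or $\alpha\notin[0,1)$;
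\item[(b)] $\alpha\neq0$, and $dg_2\ne0$ at some point where $g_1$ attains its maximum;
\item[(c)] $\alpha\in\R$ is arbitrary, and $\sigma=\sigma'$ on $\partial X$.
\end{itemize}
\end{theorem}

For example, $g_1=x_1$ and $g_2=x_2$ satisfy (b) on every $X$. The substance of the theorem is the range $0<\alpha<1$; the other values follow from a standard monotonicity argument. For $0<\alpha<1$, the proof rests on a continuation principle.

\begin{proposition}\label{prop:ucp}
Let $0<\alpha<1$ and $m=2$, and let $(g_1,g_2)$ be independent. If $H=H'$ in $X$ and $\bu=\bu'$ on a nonempty open subset of $X$, then $\bu=\bu'$ and $\sigma=\sigma'$ in $X$.
\end{proposition}

Rank two is enough for stability without loss of derivatives.

\begin{theorem}[Lipschitz stability under a rank two condition]\label{thm:lip}
Let $\alpha\ne0$, $m\ge2$ and $2\le p<\infty$. Assume that $\log\sigma$ and $\log\sigma'$ have $C^2(\Xb)$ norm at most $M$, and that the second largest eigenvalues of $H$ and of $H'$ are at least $\lambda_0>0$ on $\Xb$. Then
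\[
\|\log\sigma-\log\sigma'\|_{W^{1,p}(X)}\le C\|H-H'\|_{W^{1,p}(X)},
\]
where $C$ depends only on $X,\alpha,p,M,\lambda_0$ and the illuminations.
\end{theorem}

\begin{remark}
Compared with the stability theorem of \cite{MB}, rank $n$ is replaced by rank $2$, the domain need not be convex, and $\alpha=-1/(n-2)$ is allowed. The values of $\sigma$ and of the frame at a point are not needed, since we use the Dirichlet data instead. On the other hand, \cite{MB} requires less smoothness, reaches $p=\infty$, and gives explicit algorithms. We do not obtain these features.
\end{remark}

\medskip
\noindent\underline{\emph{One illumination.}} For $m=1$ we drop the indices. We allow critical points of the following kind.
\begin{itemize}
\item[(M)] At every $x\in\Xb$ with $\nabla u(x)=0$, the function $u-u(x)$ vanishes to finite order, and its leading homogeneous Taylor polynomial has no critical point other than the origin.
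\end{itemize}
Nondegenerate critical points are of this kind. Both (M) and the rank two condition are generic.

\begin{lemma}\label{lem:generic}
Fix $\sigma$.
\begin{itemize}
\item[(i)] Condition {\rm(M)} holds for all $g$ in an open dense subset of $C^\infty(\partial X)$. If $n=2$, it holds for every $g$ such that $dg$ has no zero of infinite order.
\item[(ii)] If $n\geq3$, then $H$ has rank at least two on $\Xb$ for all $(g_1,g_2,g_3)$ in an open dense subset of $C^\infty(\partial X)^3$.
\end{itemize}
\end{lemma}

\begin{theorem}[Global uniqueness and stability from one functional]\label{thm:one}
Let $0<\alpha<1$ and $m=1$, and assume that $u$ satisfies {\rm(M)}. Nothing is assumed about the critical points of $u'$.
\begin{itemize}
\item[(i)] If $H=H'$ in $X$ and $\sigma=\sigma'$ on $\partial X$, then $\sigma=\sigma'$ in $X$.
\item[(ii)] Let $\mathcal B$ be a set of conductivities whose logarithms are bounded in $C^k(\Xb)$ for every $k$. For all $\theta\in(0,1)$ and $l\in\mathbb N$ there is $C=C(X,\alpha,\sigma,g,\mathcal B,\theta,l)$ such that
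\[
\|\sigma-\sigma'\|_{C^l(\Xb)}\le C\big(\|H-H'\|_{L^2(X)}+\|\sigma-\sigma'\|_{L^2(\partial X)}\big)^\theta,\qquad\sigma'\in\mathcal B .
\]
\end{itemize}
\end{theorem}

\begin{remark}
Section \ref{sec:sharp} gives, for every $n\ge2$ and $0<\alpha<1$, two different conductivities with the same $g$, the same $H$ and no critical points. Hence one illumination cannot replace two in Theorem \ref{thm:two}(a), and the boundary values of $\sigma$ cannot be omitted from Theorem \ref{thm:one}. We do not know whether (M) can be omitted.
\end{remark}

\section{Geometric setting and proofs of Lemmas \ref{lem:elim}, \ref{lem:fold} and \ref{lem:generic}}\label{sec:geom}

We use two classical unique continuation results.
\begin{itemize}
\item[(U1)] If $u$ is a nonconstant solution of $\nabla\cdot(\sigma\nabla u)=0$ in $X$, then $u-u(x)$ vanishes to finite order at every $x\in X$ \cite{Ar}. In particular $\{\nabla u\ne0\}$ is dense.
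\item[(U2)] Let $a_1,\dots,a_m$ be real symmetric positive definite $C^1$ matrix fields on a connected open set, and let $\bv\in H^2_{\rm loc}$ satisfy $|a_k:\nabla^2v_k|\le C(|\bv|+|\nabla\bv|)$ for all $k$. If $\bv$ vanishes on a nonempty open set, then $\bv\equiv0$.
\end{itemize}
Statement (U2) follows by adding the scalar Carleman estimates of \cite[Chapter VIII]{Ho}. Indeed, a weight $e^{\lambda\psi}$ with $\nabla\psi\neq0$ and $\lambda$ large is admissible for all the $a_k$ at once. Extending by zero, one sees that zero Cauchy data on a piece of hypersurface also force $\bv\equiv0$. In particular, a solution of the conductivity equation whose gradient vanishes on a piece of hypersurface in $X$, or on an open part of $\partial X$, is constant.

\begin{proof}[Proof of Lemma \ref{lem:elim}]
We have
\begin{equation}\label{eq:logh}
\tfrac12\nabla\log h=\alpha\nabla\log\sigma+|\nabla u|^{-2}(\nabla^2u)\nabla u .
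\end{equation}
Multiplying by $\nabla u$ and using $\nabla\log\sigma\cdot\nabla u=-\Delta u$ gives (i).

For (ii), put $E_i=\nabla u_i$ and $G_{ij}=E_i\cdot E_j$. By the symmetry of the Hessians,
\[
2(\nabla^2u_k)E_i\cdot E_j=E_i\cdot\nabla G_{jk}+E_j\cdot\nabla G_{ik}-E_k\cdot\nabla G_{ij}.
\]
Since $\Pi=\sum G^{ij}E_i\otimes E_j$, contracting with $G^{ij}$ gives \eqref{eq:hor} with $G$ in place of $H$. Now substitute $G=\sigma^{-2\alpha}H$. The first term on the right produces $-2\alpha E_k\cdot\nabla\log\sigma$. Because $G$ is a $2\times2$ matrix, the second produces $+2\alpha E_k\cdot\nabla\log\sigma$, and the two contributions cancel.
\end{proof}

Let $u,u'$ be solutions for $\sigma,\sigma'$, with functionals $h,h'$, and let $w=u-u'$. Where both gradients are nonzero, \eqref{eq:hyp} gives
\[
A(\nabla u):\nabla^2w=\big(A(\nabla u')-A(\nabla u)\big):\nabla^2u'+\tfrac12\nabla\log h\cdot\nabla w+\tfrac12\nabla\log\tfrac h{h'}\cdot\nabla u' .
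\]
Using \eqref{eq:logh} and $|A(\xi)-A(\xi')|\le C|\xi-\xi'|/|\xi|$, we obtain
\begin{equation}\label{eq:diff}
|A(\nabla u):\nabla^2w|\le C\Big(1+\frac{|\nabla^2u|+|\nabla^2u'|}{|\nabla u|}\Big)|\nabla w|+\Big|\nabla\log\frac h{h'}\Big|\,|\nabla u'|,
\end{equation}
where $C$ depends only on $n$, $\alpha$ and $\|\nabla\log\sigma\|_\infty$.

\begin{proof}[Proof of Lemma \ref{lem:fold}]
(i) Fix $x\in X$. By (U1), each $u_i-u_i(x)$ has a leading homogeneous Taylor polynomial $\pi_i$, which is harmonic. If $\pi_2=c\pi_1$, replace $u_2$ by $u_2-cu_1$. This solution is nonconstant and has a higher order of vanishing, and the form $du_1\wedge du_2$ is unchanged. So we may assume that $\pi_1,\pi_2$ are linearly independent.

It suffices to show that $d\pi_1\wedge d\pi_2\not\equiv0$. Otherwise $\pi_2=f(\pi_1)$ near a point where $d\pi_1\neq0$, and $0=\Delta\pi_2=\ddot f(\pi_1)|\nabla\pi_1|^2$. Then $\pi_2=a\pi_1+b$ locally, hence everywhere, and $b=0$ by evaluation at the origin. This is a contradiction.

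(ii) Since $\nabla u_1$ cannot vanish identically on $\Sigma$, we may shrink $\Sigma$ so that it is connected and $\nabla u_1\neq0$ on it. The field $\nabla u_2-\mu\nabla u_1$ is orthogonal to $\nabla u_1$ and vanishes on $\Sigma$. It therefore equals $t\beta$, with $\beta$ smooth and orthogonal to $\nabla u_1$. Applying the exterior derivative and the operator $\nabla\cdot(\sigma\,\cdot)$, we find on $\Sigma$
\[
d\mu\wedge du_1+dt\wedge\beta^\flat=0,\qquad\nabla\mu\cdot\nabla u_1+\nabla t\cdot\beta=0,
\]
where $\beta^\flat$ is the one-form dual to $\beta$. If $\beta\equiv0$ on $\Sigma$, these relations give $\nabla\mu=0$ on $\Sigma$. Then $\mu$ is a constant $\mu_0$ there, and $u_2-\mu_0u_1$ has zero gradient on $\Sigma$, contrary to independence. Thus $\beta(x_0)\ne0$ for some $x_0\in\Sigma$. Wedging the first relation with $du_1$ gives $dt\wedge\beta^\flat\wedge du_1=0$, which is the last claim.
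\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:generic}]
Extend $\sigma$ smoothly and positively to a ball containing $\Xb$. By \cite[Lemma 2.1]{MB} for $n\ge3$, and by \cite{AN} for $n=2$, there are finitely many solutions $v_l$ in this ball whose gradients span $\R^n$ at every point of $\Xb$. Given $\bu$, the map
\[
(x,s)\longmapsto\Big(\nabla u_i(x)+\sum_ls_{il}\nabla v_l(x)\Big)_{1\le i\le m}\in\R^{m\times n}
\]
is then a submersion, both for $x\in X$ and for $x\in\partial X$. By Sard's theorem, for almost every $s$, its restrictions to $X$ and to $\partial X$ are transversal to the manifolds of matrices of fixed rank.

For $m=1$, this means that the perturbed solution has only nondegenerate critical points, none of them on $\partial X$. For $m=3$ and $n\ge3$, the matrices of rank at most one have codimension $2n-2>n$, so they are avoided. Both properties are open.

Finally let $n=2$. At a critical point $x$, the order of vanishing of $u-u(x)$ is finite, by (U1) if $x\in X$ and by the hypothesis on $g$ if $x\in\partial X$. The leading polynomial is harmonic, hence of the form $\operatorname{Re}(cz^N)$, and (M) follows.
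\end{proof}

\section{The hyperbolic method}\label{sec:hyp}

In this section $0<\alpha<1$, so that $A(\xi)$ has one positive and $n-1$ negative eigenvalues.

\subsection{The energy current and a singular Cauchy problem}

Given a symmetric matrix field $A$, a vector field $V$ and a function $w$, set
\[
P=P[A,V,w]=(V\cdot\nabla w)A\nabla w-\tfrac12(A\nabla w\cdot\nabla w)V .
\]
In $\nabla\cdot P$, the second derivatives of $w$ appear only through $A:\nabla^2w$, and
\begin{equation}\label{eq:divP}
|\nabla\cdot P|\le|V|\,|\nabla w|\,|A:\nabla^2w|+C\big(|A||\nabla V|+|\nabla A||V|\big)|\nabla w|^2 .
\end{equation}
We call $\zeta$ \emph{timelike} for $A=A(\xi)$ if $A\zeta\cdot\zeta>0$. In that case $A$ is negative definite on $\{\zeta_1:A\zeta\cdot\zeta_1=0\}$. Decomposing $\nabla w=a\zeta+\zeta_1$ accordingly, we find
\begin{equation}\label{eq:pos}
P[A,A\zeta,w]\cdot\zeta=\tfrac12(A\zeta\cdot\zeta)\big(a^2A\zeta\cdot\zeta-A\zeta_1\cdot\zeta_1\big),
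\end{equation}
which is a positive definite quadratic form in $\nabla w$.

\begin{lemma}\label{lem:fuchs}
Let $t$ be the signed distance to a smooth hypersurface through $x_0$. Let the vector fields $\xi_1,\dots,\xi_m$ and the function $q=(q_1,\dots,q_m)$ be smooth on a neighborhood of $x_0$ in $\{t\ge0\}$. Assume that $\xi_i(x_0)\neq0$, that $\nabla t(x_0)$ is timelike for every $A(\xi_i(x_0))$, that $q$ vanishes to infinite order on $\{t=0\}$, and that
\[
|A(\xi_i):\nabla^2q_i|\le C\big(t^{-1}|\nabla q|+t^{-2}|q|\big),\qquad1\le i\le m .
\]
Then $q=0$ in a neighborhood of $x_0$ in $\{t\ge0\}$.
\end{lemma}

\begin{proof}
Put $e=|\nabla q|^2+t^{-2}|q|^2$ and
\[
Q=\sum_iP[A(\xi_i),A(\xi_i)\nabla t,q_i]+t^{-2}|q|^2\nabla t .
\]
Near $x_0$ we have $|Q|\le Ce$, and \eqref{eq:divP} and \eqref{eq:pos} give $|\nabla\cdot Q|\le Ce/t$ and $Q\cdot\nabla t\ge ce$. Let $\chi=(r_0^2-t-|x-x_0|^2)_+$. On the support of $\chi$ in $\{t\geq0\}$, we have $\nabla\chi=-\nabla t+O(r_0)$, so $Q\cdot\nabla\chi\le0$ if $r_0$ is small. Since $q$ is flat on $\{t=0\}$, for every $K>0$ we may integrate:
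\[
0=\int_{t>0}\nabla\cdot(\chi t^{-K}Q)\,dx\le(C-cK)\int_{t>0}\chi\,t^{-K-1}e\,dx .
\]
For $K>C/c$ this forces $e=0$ where $\chi>0$.
\end{proof}

\subsection{Weighted estimates near critical points}

Let $m=1$ and assume (M). The critical points $x_j$ of $u$ are isolated, hence finite in number. Let $\tau_j=u(x_j)$, let $\pi_j$ be the leading polynomial at $x_j$, and let $N_j\ge2$ be its degree. Put $r(x)=\min(1,\min_j|x-x_j|)$. Near $x_j$,
\[
c\,r^{N_j-1}\le|\nabla u|\le Cr^{N_j-1},\qquad|\nabla^2u|\le Cr^{N_j-2},\qquad|u-\tau_j|\le Cr^{N_j}.
\]
In particular $|\nabla^2u|\le C|\nabla u|/r$ wherever $r>0$.

For small $\delta>0$, set $\delta_j=\delta^{1/N_j}$ and $B_j=\Xb\cap B(x_j,2\delta_j)$. There is a constant $C_1$ such that $|u-\tau_j|\le C_1\delta$ on $B_j$. Choose a smooth cutoff $0\le\chi\le1$ which vanishes on the balls $B(x_j,\delta_j)$, equals one outside $\bigcup_jB_j$, and satisfies $|\nabla\chi|\le C/\delta$. On $\supp\chi$,
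\begin{equation}\label{eq:kappa}
|\nabla u|\ge c\delta,\qquad\frac1{r|\nabla u|}\le C\kappa(u),\qquad\text{where }\kappa(\tau)=1+\sum_j\frac1{|\tau-\tau_j|+\delta}.
\end{equation}

The energy estimate will carry information from high to low values of $u$. The following lemma carries it into the sets $B_j$.

\begin{lemma}\label{lem:extra}
For small $\delta$ there are balls $B_j^+\subset X$ on which $\chi=1$ and $u>\tau_j+C_1\delta$, such that for all $k\ge1$ and $F\in C^\infty(\Xb)$,
\[
\|F\|_{L^\infty(B_j)}\le C_k\big(\delta^{-n/2}\|F\|_{L^2(B_j^+)}+\delta^k\|F\|_{C^{kN_j}(\Xb)}\big),
\]
with $C_k$ independent of $\delta$.
\end{lemma}

\begin{proof}
The polynomial $\pi_j$ is harmonic and nonzero, and $\nabla\pi_j(0)=0$. By Hopf's lemma it takes positive values in every open half-space whose boundary contains the origin. Choose a unit vector $\omega$ with $\pi_j(\omega)>0$, pointing strictly into $X$ if $x_j\in\partial X$. For a large fixed $\Lambda$ and small $\delta$, the ball $B_j^+=B(x_j+\Lambda\delta_j\omega,\delta_j)$ lies in $X$, misses all the $B_i$, and satisfies $u>\tau_j+C_1\delta$.

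On $B_j\cup B_j^+$, the function $F$ differs from its Taylor polynomial of degree $kN_j-1$ at $x_j$ by at most $C_k\delta^k\|F\|_{C^{kN_j}}$. For the polynomial itself, rescale by $\delta_j\ge\delta$ and use the equivalence of norms on a finite-dimensional space.
\end{proof}

We measure the error in the data by
\[
\ep=\|H-H'\|_{C^1(\Xb)}+\|\sigma-\sigma'\|_{C^0(\partial X)} .
\]

\begin{lemma}\label{lem:energy}
There is $c_0\in(0,\frac12)$ with the following property. Let $C_0\ge1$ and $s\ge\min u-1$, let $\delta$ be small, and suppose that
\begin{equation}\label{eq:close}
|\nabla w|\le c_0|\nabla u|,\qquad|\nabla^2w|\le C_0|\nabla u|/r\qquad\text{on }\{u>s\}\cap\supp\chi .
\end{equation}
Then
\begin{equation}\label{eq:energy}
\int_{\{u>s\}}\chi|\nabla w|^2dx\le C\delta^{-L}\Big(\ep\|\nabla w\|_{L^\infty(X)}+\sum_{j:\ \tau_j+C_1\delta>s}\|\nabla w\|_{L^\infty(B_j)}^2\Big).
\end{equation}
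The constants $C,L$ depend only on $X,\alpha,\sigma,g,C_0$ and a bound for $\|\log\sigma'\|_{C^2}$.
\end{lemma}

\begin{proof}
Take $P=P[A(\nabla u),V,w]$ with $V=\frac12\nabla(u+u')$. If $V$ were $\nabla u$, we would have
\[
P\cdot\nabla u=\tfrac12|\nabla u|^2\big((1-\alpha)|\nabla^\parallel w|^2+\alpha|\nabla^\perp w|^2\big),
\]
where $\nabla^\parallel w$ and $\nabla^\perp w$ are the components of $\nabla w$ along and orthogonal to $\nabla u$. Since $V=\nabla u-\frac12\nabla w$, for small $c_0$ we still have
\[
P\cdot\nabla u\ge c|\nabla u|^2|\nabla w|^2\qquad\text{on }\{u>s\}\cap\supp\chi .
\]
On the same set $H,H'\ge c\delta^2$, so $|\nabla\log(H/H')|\le C\delta^{-4}\ep$. Moreover $|\nabla A(\nabla u)|\le C/r$ and $|\nabla V|\le C|\nabla u|/r$. Thus \eqref{eq:diff}, \eqref{eq:divP} and \eqref{eq:kappa} give
\[
|\nabla\cdot P|\le C\kappa(u)|\nabla u|^2|\nabla w|^2+C\delta^{-4}\ep|\nabla w| .
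\]

On $\partial X$ we have $\nabla w=(\partial_\nu w)\nu$, so
\[
P\cdot\nu=\tfrac12(A\nu\cdot\nu)(V\cdot\nu)(\partial_\nu w)^2=\tfrac14(A\nu\cdot\nu)\big((\partial_\nu u)^2-(\partial_\nu u')^2\big)\partial_\nu w .
\]
The tangential gradients of $u$ and $u'$ agree, and therefore
\[
(\partial_\nu u)^2-(\partial_\nu u')^2=\sigma^{-2\alpha}H-\sigma'^{-2\alpha}H'=O(\ep).
\]
Hence $|P\cdot\nu|\le C\ep|\nabla w|$, whether or not $\nu$ is timelike. This is the reason for our choice of $V$.

Let $\psi(\tau)=\exp(K\int_s^\tau\kappa)$ and $\varphi=(\psi-1)_+$. On $\{u>s\}$ we have $1\le\psi(u)\le\delta^{-CK}$. The divergence theorem for $\chi\varphi(u)P$ reads
\[
K\int_{\{u>s\}}\chi\,\psi(u)\kappa(u)\,P\cdot\nabla u=\int_{\partial X}\chi\varphi(u)P\cdot\nu-\int_X\chi\varphi(u)\nabla\cdot P-\int_X\varphi(u)P\cdot\nabla\chi .
\]
For $K$ large, independent of $\delta$, the left side absorbs the first term in the bound for $\nabla\cdot P$. What remains of the left side is at least $c\delta^2\int_{\{u>s\}}\chi|\nabla w|^2$. The last integral involves only those $B_j$ that meet $\{u>s\}$, and these satisfy $\tau_j+C_1\delta>s$. This proves \eqref{eq:energy}.
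\end{proof}

\subsection{Proof of Theorem \ref{thm:one}}

\begin{proof}[Proof of part (i)]
Here $\ep=0$. Suppose that $\mathcal K=\supp w\subset\Xb$ is not empty. Let $\tau$ be the maximum of $\max(u,u')$ on $\mathcal K$, and call the points of $\mathcal K$ where it is attained \emph{top points}.

We claim that $w$ and $\nabla w$ vanish at every top point $x_0$. If not, $\mathcal K$ contains a neighborhood of $x_0$ in $\Xb$, so one of $u,u'$ has a local maximum at $x_0$. By the strong maximum principle and (U1), $x_0\in\partial X$. Then $u(x_0)=u'(x_0)=\tau$, so both functions have a local maximum there. By Hopf's lemma, both gradients are positive multiples of $\nu$. They have the same length, since $H=H'$ and $\sigma(x_0)=\sigma'(x_0)$. So $w$ and $\nabla w$ vanish at $x_0$ after all, and the claim follows.

In particular, the top points are exactly the points of $\mathcal K\cap\{u\ge\tau\}$, and $w=0$ on $\{u>\tau\}$. If $\tau_j\ge\tau$, then $w=0$ on $B_j^+$, and Lemma \ref{lem:extra} shows that $w$ vanishes to infinite order at $x_j$. Consequently the two inequalities in \eqref{eq:close} hold near each top point, for some $C_0$ independent of $\delta$. This follows from continuity if $\nabla u\neq0$ at the point, and from flatness otherwise.

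By compactness, \eqref{eq:close} holds for some $s<\tau$ and all small $\delta$. We may assume that $[s,\tau)$ contains no critical value. For small $\delta$, the sum in \eqref{eq:energy} then involves only points $x_j$ with $\tau_j\geq\tau$, so it is $O(\delta^k)$ for every $k$. Letting $\delta\to0$ gives $\nabla w=0$ on $\{u>s\}$. Thus $w$ vanishes near the top points, which contradicts their belonging to $\mathcal K$.

Hence $u=u'$, and $\sigma=\sigma'$ on the dense set $\{\nabla u\ne0\}$.
\end{proof}

\begin{proof}[Proof of part (ii)]
We may replace $\mathcal B$ by its closure, which is compact in $C^\infty(\Xb)$. The functions $w$, $H-H'$ and $\sigma-\sigma'$ then range in bounded subsets of $C^\infty$. On such subsets, the interpolation inequalities give
\begin{equation}\label{eq:interp}
\|F\|_{C^l}\le C_{l,\theta}\|F\|_{L^2}^\theta\qquad\text{for all }l\text{ and all }\theta<1,
\end{equation}
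both on $X$ and on $\partial X$. It is therefore enough to prove $\|\sigma-\sigma'\|_{L^\infty}\le C\ep^\theta$ for every $\theta<1$.

Let $\eta=\|w\|_{C^2(\Xb)}$. If $\eta\le c\delta$ with $c$ small, then \eqref{eq:close} holds for every $s$, with $C_0=1$. We claim that there is $L_1$, independent of $k$, such that
\begin{equation}\label{eq:ind}
\|\nabla w\|_{L^\infty(B_j)}^2\le C_k\delta^{-L_1}(\ep\eta+\delta^k)\qquad\text{for all }j,k .
\end{equation}
We use descending induction on the critical values. Apply \eqref{eq:energy} with $s=\tau_j+C_1\delta$. Its left side controls $\|\nabla w\|_{L^2(B_j^+)}^2$, and its right side involves only the $B_i$ with $\tau_i>\tau_j$. Lemma \ref{lem:extra} then gives the bound on $B_j$. Each of the finitely many steps increases the exponent by at most $L+n$, which proves \eqref{eq:ind}. One more application of \eqref{eq:energy}, with $s=\min u-1$, yields
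\[
\|\nabla w\|_{L^2(X)}^2\le C_k\delta^{-L_2}(\ep\eta+\delta^k),\qquad L_2=L_1+L .
\]

Fix $a\in(0,1)$ and take $\delta=\eta^a$, which is allowed if $\eta>0$ is small. By \eqref{eq:interp} and Poincar\'e's inequality,
\[
\eta^{2+2a}\le C\|\nabla w\|_{L^2}^2\le C_k\,\eta^{-aL_2}(\ep\eta+\eta^{ak}).
\]
Choose $k$ with $a(k-L_2)\ge3+2a$. If $\eta$ is below a threshold $\eta_0$, the last term is absorbed, and
\[
\eta^{1+a(L_2+2)}\le C\ep .
\]
On the compact set $\{\sigma'\in\mathcal B:\eta\ge\eta_0\}$, the continuous quantity $\ep$ is positive by part (i), so the same inequality holds there. Since $a$ is arbitrary, $\eta\le C\ep^\theta$ for every $\theta<1$.

Finally, $F=\sigma^{-2\alpha}-\sigma'^{-2\alpha}$ satisfies
\[
HF=|\nabla u|^2-|\nabla u'|^2+\sigma'^{-2\alpha}(H'-H).
\]
Hence $|F|\le C\delta^{-2}(\eta+\ep)$ where $\chi=1$, for every small $\delta$. Lemma \ref{lem:extra} gives
\[
\|F\|_{L^\infty(X)}\le C_k\big(\delta^{-2-n/2}(\eta+\ep)+\delta^k\big).
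\]
We may assume that $\eta+\ep$ is small. Taking $\delta=(\eta+\ep)^a$, with $a$ small and $k\ge1/a$, concludes the proof.
\end{proof}

\section{The elliptic method}\label{sec:ell}

\subsection{Derivation of the system}

Let $\alpha\neq0$, and consider two solutions $u_1,u_2$ with independent gradients. For $k=1,2$, set
\[
a_k=\Pi-A(\nabla u_k)\quad\text{if }\alpha>0,\qquad\qquad a_k=A(\nabla u_k)\quad\text{if }\alpha<0 .
\]
Since $\Pi\ge|\nabla u_k|^{-2}\nabla u_k\otimes\nabla u_k$, we have $a_k\ge|\alpha|I$ in both cases. Combining \eqref{eq:hyp} and \eqref{eq:hor} gives
\[
a_k:\nabla^2u_k=\sum_{j=1}^2b_{kj}\cdot\nabla u_j .
\]
Here $a_k$ is a smooth function of the independent pair $(\nabla u_1,\nabla u_2)$, and $b_{kj}$ is a smooth function of $(H,\nabla H)$ for $H$ positive definite. Subtracting the same equation for $\sigma'$, we obtain
\begin{equation}\label{eq:ell}
|a_k:\nabla^2w_k|\le C\big(|\nabla\bw|+|H-H'|+|\nabla(H-H')|\big).
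\end{equation}
The constant depends only on lower bounds for $\det H$ and $\det H'$, and on bounds for $\bu,\bu'$ in $C^2$ and for $\log\sigma,\log\sigma'$ in $C^1$.

We also need a boundary identity, valid for any $m$. Let $T_{ij}=\langle dg_i,dg_j\rangle$ be the known Gram matrix of the tangential gradients. On $\partial X$,
\begin{equation}\label{eq:bdry}
\sigma^{-2\alpha}H-T=\partial_\nu\bu\otimes\partial_\nu\bu .
\end{equation}
If $m=2$ and $\det H\ne0$, the right side is nonnegative and singular. Therefore
\begin{equation}\label{eq:eig}
\sigma^{-2\alpha}\ \text{ is the largest eigenvalue of }\ H^{-1/2}TH^{-1/2}.
\end{equation}

\subsection{Proof of Theorem \ref{thm:lip}}

Suppose that the theorem fails. Then there are admissible $\sigma_l,\sigma_l'$ such that $\rho_l=\log(\sigma_l/\sigma_l')$ and $\ep_l=\|H_l-H_l'\|_{W^{1,p}}$ satisfy
\[
\|\rho_l\|_{W^{1,p}}>l\,\ep_l .
\]
In particular $\ep_l\to0$. By Schauder estimates, along a subsequence the conductivities converge in $C^{1,1/2}(\Xb)$, and $\bu_l\to\bu$, $\bu_l'\to\bu'$ in $C^2(\Xb)$. The two limits have the same matrix $H$, whose rank is at least two everywhere.

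Given $x\in\Xb$, choose a basis $\bc_1,\dots,\bc_m$ of $\R^m$ with $H(x)\bc_k\cdot\bc_k>0$ for all $k$. By the rank condition, each $\bc_k\cdot\bu$ can be paired with a second combination so that the two gradients are independent at $x$. Applying \eqref{eq:ell} to these pairs, we get, in a fixed neighborhood of $x$ and for large $l$,
\begin{equation}\label{eq:elll}
|a_{k,l}:\nabla^2(\bc_k\cdot\bw_l)|\le C\big(|\nabla\bw_l|+|H_l-H_l'|+|\nabla(H_l-H_l')|\big).
\end{equation}
The matrices $a_{k,l}\geq|\alpha|I$ converge in $C^1$. Since $\bw_l=0$ on $\partial X$, the local $W^{2,p}$ estimates \cite[Theorems 9.11 and 9.13]{GT} and a finite covering give
\[
\|\bw_l\|_{W^{2,p}}\le C\big(\|\bw_l\|_{W^{1,p}}+\ep_l\big).
\]
The identity $2\alpha\log\sigma=\log\operatorname{tr}H-\log\sum_i|\nabla u_i|^2$ gives
\[
\|\rho_l\|_{W^{1,p}}\le C\big(\|\bw_l\|_{W^{2,p}}+\ep_l\big).
\]
It follows that $\bw_l\neq0$ for large $l$, and that $\ep_l/\|\bw_l\|_{W^{1,p}}\to0$. Along a subsequence, $\bw_l/\|\bw_l\|_{W^{1,p}}$ converges weakly in $W^{2,p}$ and strongly in $W^{1,p}$ to some $\bv\ne0$ with $\bv|_{\partial X}=0$. By \eqref{eq:elll}, $\bv$ satisfies the hypothesis of (U2) locally, in the bases $(\bc_k)$.

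We may assume that $g_1$ is not constant. At a point $x_0$ where it is maximal, $\partial_\nu u_1$ and $\partial_\nu u_1'$ are positive by Hopf's lemma, and some $\nabla u_j$ is independent of $\nabla u_1$. These properties hold uniformly for large $l$ on a neighborhood $\Gamma$ of $x_0$ in $\partial X$. Applying \eqref{eq:eig} to the pair $(u_1,u_j)$ gives $|\sigma_l-\sigma_l'|\le C|H_l-H_l'|$ on $\Gamma$. The first row of \eqref{eq:bdry} then gives $|\partial_\nu\bw_l|\le C|H_l-H_l'|$ on $\Gamma$.

By the trace theorem, $\partial_\nu\bv=0$ on $\Gamma$. Now (U2) and the connectedness of $X$ imply $\bv=0$, a contradiction.\qed

\subsection{Proof of Proposition \ref{prop:ucp}}

Let $\mathcal O$ be the set of points of $X$ near which $\bw=0$. Assume that $\mathcal O\ne X$, so that $S=X\cap\partial\mathcal O$ is not empty. By \eqref{eq:ell} and (U2), $S\subset Z$.

\medskip
\noindent\underline{\emph{Reduction to a hypersurface.}}
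By Lemma \ref{lem:fold}(i), the order of vanishing of $du_1\wedge du_2$ attains a finite minimum $k\ge1$ on $S$, say at $x_1$. Some derivative $\phi$ of order $k-1$ of a component of this form satisfies $\nabla\phi(x_1)\ne0$, and $\phi=0$ on $S$ by minimality. So a small neighborhood of $x_1$ is divided by the smooth hypersurface $\Sigma=\{\phi=0\}$ into two connected open sets $D_\pm$ that do not meet $S$.

Each of $D_\pm$ is either contained in $\mathcal O$ or disjoint from it. At least one is contained in $\mathcal O$, because $x_1\in\overline{\mathcal O}$. They are not both contained in $\mathcal O$, because $x_1\notin\mathcal O$. Say $D_-\subset\mathcal O$ and $D_+\cap\mathcal O=\emptyset$. Then $\Sigma\subset S\subset Z$, and $\bw$ vanishes to infinite order on $\Sigma$.

\medskip
\noindent\underline{\emph{Crossing the hypersurface.}}
Let $t$ be the signed distance to $\Sigma$, positive on $D_+$, and let $x_0,\mu,\beta$ be given by Lemma \ref{lem:fold}(ii). Since $\nabla t(x_0)$ lies in the plane spanned by $\nabla u_1$ and $\beta$, there is an invertible constant matrix $(\gamma_{ij})$ such that both vector fields
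\[
\xi_i=\gamma_{i1}\nabla u_1+\gamma_{i2}\beta,\qquad i=1,2,
\]
are as close as we please to $\nabla t$ at $x_0$. We choose it so that $\nabla t(x_0)$ is timelike for both matrices $A(\xi_i(x_0))$. For $t>0$, define
\[
R=\begin{pmatrix}\gamma_{11}&\gamma_{12}\\ \gamma_{21}&\gamma_{22}\end{pmatrix}R_0,\qquad R_0=\begin{pmatrix}1&0\\-\mu/t&1/t\end{pmatrix},\qquad q=R\bw .
\]
The function $q$ is smooth up to $\Sigma$ and vanishes there to infinite order. For any partial derivative $\partial$,
\[
(\partial R_0)R_0^{-1}=-\frac1t\begin{pmatrix}0&0\\ \partial\mu&\partial t\end{pmatrix}.
\]
Hence $(\nabla R)R^{-1}=O(t^{-1})$ and $(\nabla^2R)R^{-1}=O(t^{-2})$, and so
\begin{equation}\label{eq:comm}
t^{-1}|R\nabla\bw|+|\nabla^2q-R\nabla^2\bw|\le C\big(t^{-1}|\nabla q|+t^{-2}|q|\big).
\end{equation}

Fix $x\in D_+$ near $x_0$, and let $\bc$ be the $i$-th row of $R(x)$, regarded as a constant vector. The solutions $\bc\cdot\bu$ and $\bc\cdot\bu'$ have the same functional. At the point $x$, their gradients are $\xi_i(x)$ and $\xi_i(x)+O(t)$, and their Hessians are $O(1/t)$. Thus \eqref{eq:diff} gives
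\[
|A(\xi_i):(R\nabla^2\bw)_i|\le Ct^{-1}|R\nabla\bw|\qquad\text{at }x,
\]
with $C$ independent of $x$. Together with \eqref{eq:comm}, this is the differential inequality of Lemma \ref{lem:fuchs}. Therefore $\bw=0$ near $x_0$ in $D_+$, which contradicts $D_+\cap\mathcal O=\emptyset$.

So $\bu=\bu'$ in $X$, and $\sigma=\sigma'$ on the dense set $\{\nabla u_1\ne0\}$.\qed

\section{Boundary constraints, compatibility conditions, and sharpness}\label{sec:bdry}

In Sections \ref{sec:start}--\ref{sec:proof} we assume that $m=2$, that $(g_1,g_2)$ is independent, and that $H=H'$.

\subsection{Starting from the boundary}\label{sec:start}

Let $0<\alpha<1$. Where $g_1$ is maximal, $\nabla u_1$ and $\nabla u_1'$ are positive multiples of $\nu$. We can therefore fix $s>0$ so small that, on the closure of
\[
\Gamma=\{x\in\partial X:\ g_1(x)>\max g_1-s\},
\]
we have $\partial_\nu u_1>0$ and $\partial_\nu u_1'>0$, and $\nu$ is timelike for $A(\nabla u_1)$.

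\begin{lemma}\label{lem:start}
If $\sigma=\sigma'$ on a nonempty open subset $\Gamma_1$ of $\Gamma$, then $\sigma=\sigma'$ in $X$. This is the case if $\det H\neq0$ at some point of $\Gamma$.
\end{lemma}

\begin{proof}
By \eqref{eq:bdry} and the positivity of $\partial_\nu u_1$ and $\partial_\nu u_1'$, we have $\partial_\nu\bw=0$ on $\Gamma_1$. Let $t$ be the distance to $\partial X$. Near a point of $\Gamma_1$ we have $w_1=O(t^2)$, and $|A(\nabla u_1):\nabla^2w_1|\le C|\nabla w_1|$ by \eqref{eq:diff}.

Suppose that $w_1=O(t^k)$ with $k\ge2$. Since $A(\nabla u_1)\nu\cdot\nu\ne0$, the last inequality gives $\partial_t^2w_1=O(t^{k-1})$, so $w_1=O(t^{k+1})$. Thus $w_1$ is flat on $\Gamma_1$, and Lemma \ref{lem:fuchs} shows that it vanishes near our point. There $\sigma=\sigma'$, so $w_2$ solves the conductivity equation with zero Cauchy data, and it vanishes as well. Proposition \ref{prop:ucp} now applies. The second assertion follows from \eqref{eq:eig}.
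\end{proof}

\subsection{A compatibility condition for power densities}

It can happen that $\det H$ vanishes on all of $\Gamma$. For $\alpha=\frac12$, the missing information is then carried by the third normal derivative of $\det H$. Let
\[
\Gamma_0=\{x\in\Gamma:dg_1\ne0\},\qquad\vartheta=\arctan\big(|dg_1|/\partial_\nu u_1\big),
\]
so that $\vartheta$ is the angle between $\nabla u_1$ and $\nu$.

\begin{lemma}\label{lem:compat}
If $\alpha=\frac12$ and $\det H\equiv0$ on $\Gamma$, then $\langle dg_1,d(\vartheta-\vartheta')\rangle=0$ on $\Gamma_0$.
\end{lemma}

\begin{proof}
Write $u=u_1$, $g=g_1$ and $h=H_{11}$. The two gradients are parallel on $\Gamma$. Hence, near a point of $\Gamma_0$, we have $g_2=f(g)$ for a smooth function $f$, and $v=u_2-f(u)$ has zero Cauchy data. The same holds for $\sigma'$, with the same $f$.

If $f$ were affine on an interval, a nontrivial combination of $u_1$ and $u_2$ would have zero gradient on an open part of $\partial X$, contrary to independence. So $\ddot f(g)\neq0$ on a dense set, and by continuity it suffices to work on that set.

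Use boundary normal coordinates $(y,t)$, with $t>0$ in $X$. Put $b=\partial_tu|_{t=0}$ and $F=-\ddot f(g)h|_{t=0}\ne0$. Below, the coefficients of the powers of $t$ are functions of $y$, and $k_1,k_2$ depend only on $X,g,f,h$. The equation $\nabla\cdot(\sigma\nabla v)=-\ddot f(u)h$ reads
\[
\partial_t(\sigma\partial_tv)+(\Delta t)\,\sigma\partial_tv=-\ddot f(u)h+O(t^2).
\]
Since $h=\sigma|\nabla u|^2$, it gives $v=-\frac12t^2\ddot f(g)|\nabla u|^2+O(t^3)$, and
\begin{align*}
\sigma\partial_tv&=tF+\tfrac12t^2\big(k_1-f^{(3)}(g)hb\big)+O(t^3),\\
\sigma d_yv&=\tfrac12t^2\big(2F\,d\log|\nabla u|-f^{(3)}(g)h\,dg\big)+O(t^3).
\end{align*}
We have $\sigma\,du\wedge dv=\Omega\wedge dt+\sigma\,d_yu\wedge d_yv$, where the second term is $O(t^2)$ and orthogonal to the first, and $\Omega=\sigma(\partial_tv\,d_yu-\partial_tu\,d_yv)$. Insert $d_yu=dg+t\,db+O(t^2)$ and $\partial_tu=b+O(t)$. The terms containing $f^{(3)}$ cancel, and
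\[
\Omega=tF\,dg+t^2\Big(\tfrac12k_1\,dg+F\big(db-b\,d\log|\nabla u|\big)\Big)+O(t^3).
\]
Because $b=-|\nabla u|\cos\vartheta$ and $|dg|=|\nabla u|\sin\vartheta$, we have $db-b\,d\log|\nabla u|=|dg|\,d\vartheta$. Therefore
\[
\det H=|\sigma\,du\wedge dv|^2=t^2F^2|dg|^2+t^3\big(k_2+2F^2|dg|\,\langle dg,d\vartheta\rangle\big)+O(t^4).
\]
The same expansion holds with $\vartheta'$ in place of $\vartheta$, and with the same $F$ and $k_2$. Comparing the coefficients of $t^3$ proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm:two}}\label{sec:proof}

\leavevmode

\smallskip
\noindent\underline{\emph{The case $0<\alpha<1$.}}
Under (c), Lemma \ref{lem:start} applies directly. Under (b), at the given maximum point $\nabla u_1$ is normal and nonzero, while $\nabla u_2$ has a nonzero tangential part. So $\det H\ne0$ there, and the lemma applies again.

It remains to treat $\alpha=\frac12$ when $\det H\equiv0$ on $\Gamma$. The set $\Gamma_0$ is not empty, since $\partial X$ is connected and $g_1$ is not constant. The ascending gradient line of $g_1$ from a point of $\Gamma_0$ stays in $\Gamma_0$ for all positive times, and $\vartheta-\vartheta'$ is constant on it by Lemma \ref{lem:compat}. As $g_1$ is bounded, $|dg_1|$ tends to zero along a sequence of times, and so do $\vartheta$ and $\vartheta'$. Hence $\vartheta=\vartheta'$ on $\Gamma_0$. It follows that $|\nabla u_1|=|\nabla u_1'|$ and $\sigma=\sigma'$ on $\Gamma_0$, and Lemma \ref{lem:start} concludes.

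\medskip
\noindent\underline{\emph{The case $\alpha\notin(0,1)$.}}
Put $\lambda=\sigma/\sigma'$, $E=\nabla u_i$ and $E'=\nabla u_i'$, so that $|E'|=\lambda^\alpha|E|$. Testing both equations with $w_i$ gives
\begin{align*}
0&=\int_X(\sigma E-\sigma'E')\cdot(E-E')\\
&=\int_X\sigma'|E|^2(\lambda-\lambda^\alpha)(1-\lambda^\alpha)+\int_X(\sigma+\sigma')\big(|E||E'|-E\cdot E'\big).
\end{align*}
Both integrands are nonnegative, so both vanish. If $\alpha\notin[0,1]$, the first one forces $\lambda=1$ on the dense set $\{E\ne0\}$.

If $\alpha=1$, the second one gives $du_i'=\lambda\,du_i$, so $d\lambda\wedge du_i=0$ for $i=1,2$. By Lemma \ref{lem:fold}(i), $d\lambda=0$ on a dense set. Thus $\lambda$ is constant, and the Dirichlet data give $\lambda=1$.

If $\alpha=0$, we get $u_1=u_1'$, so $\rho=\log\lambda$ satisfies $\nabla\rho\cdot\nabla u_1=0$. Under (c), $\rho=0$ on $\partial X$. Testing the equation for $u_1$ with $\rho^2u_1$ gives $\int_X\sigma\rho^2|\nabla u_1|^2=0$, and so $\rho=0$.\qed

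\subsection{Sharpness and discussion}\label{sec:sharp}

It is known that one power density does not determine $\sigma$ in general; see \cite{B1} and the discussion in \cite{HKLS}. Here is a closed-form example for all $n\ge2$ and $0<\alpha<1$. Let $z$ be a unit vector, let $k=(n-1)/(1-\alpha)$ and $N=1+\alpha k>1$, and fix $\Lambda$ with $2<\Lambda<2^N$. The domain
\[
X=\{x:\ |x-z|^N+|x+z|^N<\Lambda\}
\]
is smooth and convex, and $\pm z\notin\Xb$. Define
\[
\sigma=|x-z|^{-k},\quad u=|x-z|^N,\qquad\qquad\sigma'=|x+z|^{-k},\quad u'=\Lambda-|x+z|^N .
\]
Since $N-1-k=1-n$, both currents $\sigma\nabla u$ and $\sigma'\nabla u'$ are divergence free. Moreover $u=u'$ on $\partial X$, and $H=H'\equiv N^2$, although $\sigma\ne\sigma'$.

For power densities, two is therefore the exact number of arbitrary independent Dirichlet illuminations that guarantees uniqueness. Three questions are not settled here.
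\begin{enumerate}
\item Does Theorem \ref{thm:one}(i) hold for every nonconstant $g$? Our proof needs the bound \eqref{eq:kappa}, which can fail near degenerate critical points.
\item Does H\"older stability hold for every independent pair? We prove stability only under the rank two condition or under (M).
\item For $\alpha\in(0,1)\setminus\{\frac12\}$, is any boundary hypothesis needed in Theorem \ref{thm:two}? By Lemma \ref{lem:start}, a counterexample would need $\det H\equiv0$ on a neighborhood in $\partial X$ of every maximum point of $g_1$.
\end{enumerate}

\end{document}
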